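\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=25truemm,left=30truemm,right=30truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The classification of growth sequences of periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sequences are growth sequences (coordination sequences) of periodic graphs.
For directed graphs of dimension $n \ge 2$, every sequence of positive integers that starts with $1$
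and is of quasi-polynomial type, with all constituents of degree $n-1$, occurs.
For undirected graphs, we prove an inequality between the two leading coefficients of the
cumulative growth sequence, and we show that it is the only further obstruction.
This classifies the growth sequences of undirected periodic graphs, initial terms included,
in every dimension $n \ge 3$, and their growth quasi-polynomials in every dimension $n \ge 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a directed graph on whose vertices and edges a lattice $L \simeq \Z^n$ acts freely,
with finitely many orbits. We call $\Gamma$ an \textit{$n$-dimensional periodic graph}.
Given a vertex $x_0$, write $s_i$ for the number of vertices at distance $i$ from $x_0$,
and put $b_i := s_0 + \cdots + s_i$.
These are the \textit{growth sequence} and the \textit{cumulative growth sequence} of $(\Gamma, x_0)$.
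Crystallographers call $(s_i)_i$ the coordination sequence and use it to identify crystal structures.
Throughout this paper, we assume that $n \ge 2$, that all edges have length one,
and that periodic graphs are strongly connected.

Benson \cite{Ben83} showed that virtually abelian groups have rational growth series.
For general periodic graphs, Grosse-Kunstleve, Brunner and Sloane \cite{GKBS96} conjectured that
$s_i$ agrees with a quasi-polynomial for large $i$.
This was proved by Nakamura, Sakamoto, Mase and Nakagawa \cite{NSMN21} (see also \cite{Kop23}).
Inoue and Nakamura then developed an Ehrhart theory for periodic graphs.
They found sufficient conditions for a reciprocity law in \cite{IN1}, extending work of Conway and Sloane \cite{CS97},
and in \cite{IN2} they gave an algorithm that computes the growth sequence of any periodic graph.
All these results go from the graph to the sequence. We study the opposite direction.

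\begin{quest}\label{quest}
Which sequences are growth sequences of $n$-dimensional periodic graphs?
\end{quest}

The classical results of this kind are Macaulay's characterization of Hilbert functions \cite{Mac27}
and Scott's characterization of the Ehrhart polynomials of lattice polygons \cite{Sco76}.
We know of no earlier one for periodic graphs.
The purpose of this paper is to answer Question \ref{quest}.

We call a sequence $s = (s_i)_{i \ge 0}$ of positive integers \textit{$n$-admissible} if $s_0 = 1$
and, for large $i$, it agrees with a quasi-polynomial all of whose constituents have degree $n-1$.
For directed graphs, nothing else is required.

\begin{thm}\label{thm:dir}
A sequence is the growth sequence of an $n$-dimensional periodic graph if and only if it is $n$-admissible.
\end{thm}

The answer for undirected graphs is different.
If $s$ is $n$-admissible, then for large $i$ its partial sums $b_i$ agree with a quasi-polynomial
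\[
f(i) = V i^n + a(i)\, i^{n-1} + (\text{terms of lower degree}),
\]
where $V > 0$ is a constant and $a$ is periodic. We define
\[
\gamma(i) := nVi + a(i) \qquad (i \in \Z).
\]
Since $s_i = (\gamma(i) - \gamma(i-1))\, i^{n-1} + O(i^{n-2})$, the function $\gamma$ is strictly increasing.

\begin{thm}\label{thm:undir}
Let $s$ be $n$-admissible, and put $T := \max\{ i \mid s_i = 1\}$. Consider the condition
\begin{enumerate}
\item[$(\clubsuit)$]
$\gamma(T+i) + \gamma(T-1-i) \le 0$ for all $i \ge 0$, with strict inequality for $0 \le i < T$.
\end{enumerate}
\begin{enumerate}
\item If $n \ge 3$, then $s$ is the growth sequence of an undirected $n$-dimensional periodic graph
if and only if $(\clubsuit)$ holds.
\item If $n = 2$, then $(\clubsuit)$ is necessary. It is sufficient provided that $s_i \ge 4$ for all $i > T$.
\end{enumerate}
\end{thm}

A graph without cut vertices has $T = 0$, and then $(\clubsuit)$ reads
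\[
a(i) + a(-1-i) \le nV \qquad (i \in \Z). \tag{$\heartsuit$}
\]
If we disregard the initial terms, there is no side condition in any dimension.

\begin{cor}\label{cor:qp}
Let $f(i) = Vi^n + a(i) i^{n-1} + \cdots$ be an integer-valued quasi-polynomial with constant $V > 0$.
Then $f$ agrees for large $i$ with the cumulative growth sequence of an undirected $n$-dimensional periodic graph
if and only if $\gamma$ is strictly increasing and $(\heartsuit)$ holds.
\end{cor}

For example, a quadratic polynomial $Ai^2 + Bi + C$ with integer values and $A > 0$ eventually agrees with
the coordination sequence of an undirected $3$-dimensional periodic graph exactly when $B \le 0$.
The inequality $(\heartsuit)$ applies in particular to every virtually abelian group of rank $n$
with any finite symmetric generating set.
It is a one-sided form of the reciprocity law $f(-1-i) = (-1)^n f(i)$ of \cite{CS97, IN1},
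which forces equality in $(\heartsuit)$.
The case of equality cannot be set aside as degenerate:
it contains both carbon allotropes computed in \cite{IN2} (Example \ref{ex:carbon}).

We deduce the necessity of $(\clubsuit)$ from the structure theorem of \cite{IN2}.
Most of the work lies in the converse.
We specify each vertex by its distances to the orbit of $x_0$,
so that the growth series becomes a linear function of the numbers of vertices of each kind.
A one-dimensional transport argument, which is where $(\clubsuit)$ enters, produces the two leading coefficients of $f$.
We then pass to a much sparser period lattice and remove the remaining error exactly,
by exchanges of vertices that leave these two coefficients unchanged.
Theorem \ref{thm:dir} follows from Theorem \ref{thm:undir} by adding one-way edges.

We leave one case of Question \ref{quest} open: undirected graphs with $n = 2$ and $s_i \in \{2,3\}$ for some $i > T$.
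There we determine the possible quasi-polynomials, but not the possible initial terms.
Also, the graphs that we construct have vertices of large degree,
so we make no claim of sufficiency for planar graphs or for graphs of prescribed degree.

The paper is organized as follows.
Section \ref{section:pre} recalls what we need from \cite{IN1, IN2} and introduces profiles.
Section \ref{section:ineq} proves the necessary conditions.
Section \ref{section:real} contains the construction, and the main theorems are proved in Subsection \ref{subsection:main}.
Section \ref{section:ex} gives examples.

\section{Notation}
\begin{itemize}
\item $e_1, \ldots, e_n$ is the standard basis of $\Z^n$, and $|y|$ is the $\ell^1$-norm of a vector $y$.
\item $\mathbf{1}_D$ is the indicator function of a set $D$.
\item For integers $\alpha \le \beta$, we put
$\langle \alpha, \beta \rangle := t^{\alpha} + t^{\alpha+1} + \cdots + t^{\beta-1}$.
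\item An \textit{interval} is a set $[\alpha, \beta] \subset \Z$ with $\alpha \le \beta$.
Its \textit{length} is $\beta - \alpha$.
Intervals of length $0$ and $1$ are called \textit{points} and \textit{steps}.
\item For an $n$-admissible sequence, $b_i$, $f$, $V$, $a$ and $\gamma$ are as in the introduction, and
\[
c(i) := -\gamma(i) - \gamma(-1-i) = nV - a(i) - a(-1-i).
\]
The function $c$ is periodic, and $c(-1-i) = c(i)$.
Replacing $f(i)$ by $f(i+k)$ replaces $\gamma(i)$ by $\gamma(i+k)$.
\end{itemize}

\section{Preliminaries}\label{section:pre}

\subsection{The growth polytope}
Let $(\Gamma, L)$ be an $n$-dimensional periodic graph with distance function $d$, and fix a vertex $x_0$.
Every cycle of $\Gamma/L$ has a displacement vector in $L$.
Divide each such vector by the length of its cycle.
The convex hull of the resulting points and $0$ is the \textit{growth polytope} $P \subset L_{\R} := L \otimes \R$.
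It is a rational polytope with $0$ in its interior.
Put $\|u\| := \min \{ r \ge 0 \mid u \in rP \}$.
Since a closed walk in $\Gamma/L$ decomposes into cycles, we have
\begin{equation}\label{eq:lower}
d(x, x+u) \ge \|u\| \qquad \text{for every vertex $x$ and every $u \in L$.}
\end{equation}
If $\Gamma$ is undirected, then $P = -P$.
Fix an $L$-equivariant map $\Phi$ from the vertex set to $L_{\R}$ with $\Phi(x_0) = 0$.

\begin{fact}\label{fact}
\begin{enumerate}
\item \textup{(\cite{NSMN21})} The growth sequence agrees with a quasi-polynomial for large $i$.
\item \textup{(\cite[Theorem A.2]{IN1})} The difference $d(x_0, y) - \|\Phi(y)\|$ is bounded.
\item \textup{(\cite[Theorem 4.18]{IN2})}
There are a constant $B$ and finitely many cones covering $L_{\R}$ with the following properties.
Each cone is generated by linearly independent $w_1, \ldots, w_n \in L$ with $\|w_j\| \in \Z$,
and $\|\cdot\|$ is linear on it.
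If $\Phi(y) = \sum_k r_k w_k$ lies in the cone and $r_j > B$, then
$d(x_0, y + w_j) = d(x_0, y) + \|w_j\|$.
\end{enumerate}
\end{fact}

\subsection{Profiles}
To construct graphs, we describe a vertex by its distances to the points of a lattice.
This is the idea of the Kuratowski embedding and of the tight span (cf.\ \cite{Dre84}).

\begin{defi}
A \textit{profile} is a function $\varphi : \Z^n \to \Z_{\ge 0}$ that takes each value only finitely often.
Its \textit{level} is $\varphi(0)$.
The group $\Z^n$ acts freely on profiles by translation, and $[\varphi]$ denotes the orbit of $\varphi$.
A \textit{configuration} is a finite integer combination $\xi = \sum m_{\varphi} [\varphi]$ of orbits.
We view it as a translation-invariant assignment of multiplicities to profiles. Its series is
\[
G_{\xi}(t) := \sum m_{\varphi} \sum_{u \in \Z^n} t^{\varphi(u)}.
\]
Thus the coefficient of $t^i$ is the total multiplicity of the profiles of level $i$.

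Two profiles are \textit{close} if they differ by at most $1$ everywhere.
A set of profiles is \textit{closed} if, for every member $\varphi$ and every $u$ with $\varphi(u) > 0$,
some member $\psi$ is close to $\varphi$ and satisfies $\psi(u) = \varphi(u) - 1$.
\end{defi}

\begin{lem}\label{lem:profile}
Let $\xi$ be a configuration with nonnegative multiplicities and closed support,
in which the total multiplicity at level $0$ is one.
Take $m_{\varphi}$ vertices for each profile $\varphi$, and join two distinct vertices when their profiles are close.
This is an undirected $n$-dimensional periodic graph, and the distance from the vertex of level $0$ to any vertex is its level.
In particular, the growth series is $G_{\xi}$.
\end{lem}
\begin{proof}
There are finitely many vertices of each level, and the level changes by at most $1$ along an edge.
Hence the graph is locally finite, and the distance is at least the level.
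By closedness, each vertex of positive level has a neighbor whose level is smaller by one.
This gives connectedness and the opposite inequality.
\end{proof}

Multiplicities play no role in closedness. They can therefore be changed freely at positive levels,
as long as they stay positive and translation-invariant.

\section{The necessary conditions}\label{section:ineq}

\begin{lem}\label{lem:adm}
The growth sequence of an $n$-dimensional periodic graph is $n$-admissible.
\end{lem}
\begin{proof}
The graph is infinite, so all $s_i$ are positive.
By Fact \ref{fact}(1) and (2), $b_i$ is eventually a quasi-polynomial of degree $n$ with constant leading coefficient.
So the constituents of $s$ have degree at most $n-1$, and one of them has degree $n-1$.
The ratio $s_{i+1}/s_i$ is at most the maximal out-degree, and hence all constituents have the same degree.
\end{proof}

\begin{thm}\label{thm:ineq}
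Let $s$ be the growth sequence of an undirected $n$-dimensional periodic graph $(\Gamma, x_0)$.
Then $c(i) \ge 0$ for all $i$. Moreover, $(\clubsuit)$ holds.
\end{thm}
\begin{proof}
The walls of the cones in Fact \ref{fact}(3) span finitely many hyperplanes.
We call the components of their complement \textit{chambers}.
If $C$ is a chamber, so is $-C$, and each chamber lies in one of the cones.
Let $L' \subset L$ be the intersection of the lattices $\bigoplus_j \Z w_j$ of all the cones.
Then $\|\cdot\|$ is integer-valued on $L'$.

Fix a vertex $y$ and a chamber $C$.
Two points of $L' \cap C$ can be moved to a common point by adding generators $w_j$ of a cone containing $C$.
By Fact \ref{fact}(3), there is therefore an integer $\beta_C(y)$ such that
\[
d(x_0, y+u) = \|u\| + \beta_C(y)
\]
for all $u \in L' \cap C$ sufficiently far from the hyperplanes.
For such $u$, the symmetry of $d$ and \eqref{eq:lower} give
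\[
d(x_0, y+u) + d(x_0, y-u) = d(x_0 - u, y) + d(y, x_0 + u) \ge 2\|u\|.
\]
Consequently,
\begin{equation}\label{eq:beta}
\beta_C(y) + \beta_{-C}(y) \ge 0.
\end{equation}

The linear function that agrees with $\|\cdot\|$ on $C$ maps $L'$ onto $g_C \Z$ for some $g_C \in \Z_{>0}$.
The number of $u \in L' \cap C$ with $\|u\| = k$ is $\rho_C k^{n-1} + O(k^{n-2})$ if $g_C \mid k$, and zero otherwise.
Here $\rho_C > 0$, and we have $g_{-C} = g_C$ and $\rho_{-C} = \rho_C$.

Let $e(i) := \#(iP \cap L')$.
The conditions $d(x_0, y+u) \le i$ and $\|u\| \le i$ can differ only if $\|u\| = i + O(1)$,
and only $O(i^{n-2})$ such points $u$ lie within a bounded distance of the hyperplanes. Thus
\[
\#\{ u \in L' \mid d(x_0, y+u) \le i \}
= e(i) + i^{n-1} \sum_C \rho_C \left( \left\lfloor \frac{i - \beta_C(y)}{g_C} \right\rfloor
- \left\lfloor \frac{i}{g_C} \right\rfloor \right) + O(i^{n-2}).
\]
Summing over representatives $y$ of the $L'$-orbits gives $b_i$.
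By Ehrhart--Macdonald reciprocity \cite[Theorem 4.1]{BR}, we have
$(-1)^n e(-1-i) = \#\{ u \in L' \mid \|u\| < i+1 \} = e(i)$,
so $e$ contributes nothing to $c$.
We now use $\lfloor (-1-k)/g \rfloor = -1 - \lfloor k/g \rfloor$ and pair $C$ with $-C$. This yields
\begin{equation}\label{eq:c}
c(i) = \sum_y \sum_C \rho_C \left( \left\lfloor \frac{i + \beta_{-C}(y)}{g_C} \right\rfloor
- \left\lfloor \frac{i - \beta_C(y)}{g_C} \right\rfloor \right).
\end{equation}
Every term is nonnegative by \eqref{eq:beta}.

To prove $(\clubsuit)$, let $r$ be the unique vertex at distance $T$ from $x_0$.
Every walk leaving the ball of radius $T$ about $x_0$ passes through $r$.
So, for large $i$, the ball of radius $i$ about $r$ is the ball of radius $T+i$ about $x_0$.
Formula \eqref{eq:c} for the start point $r$ therefore computes $-\gamma(T+i) - \gamma(T-1-i)$, which is thus nonnegative.
For all large $u \in L$, we have $d(r, x_0+u) = d(r, r+u) + T \ge \|u\| + T$.
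Hence $\beta_C(x_0) \ge T$ for all $C$, with respect to the start point $r$.
If $0 \le i < T$, the terms of \eqref{eq:c} with $y = x_0$ are then positive.
\end{proof}

\section{Realization of sequences}\label{section:real}

Put $\omega := 2$ if $n \ge 3$, and $\omega := 4$ if $n = 2$.
Subsections \ref{subsection:int}--\ref{subsection:error} prove the following proposition.
The reader may take $T = 0$ on a first reading.

\begin{prop}\label{prop:main}
Let $T \ge 0$, let $m_1, \ldots, m_T$ be positive integers, and put $m_i := 0$ for $i > T$.
Let $s$ be an $n$-admissible sequence such that
\begin{itemize}
\item $c(i) \ge 0$ for all $i$, and $c(i) > 0$ for $0 \le i < T$, and
\item $s_i \ge \omega + m_i$ for all $i \ge 1$.
\end{itemize}
Then $s$ is the growth sequence of an undirected $n$-dimensional periodic graph with a start point $r$ that carries a
\textup{pendant} of type $(m_1, \ldots, m_T)$.
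This means that there are disjoint sets of vertices $A_0 = \{r\}, A_1, \ldots, A_T$ with $\# A_k = m_k$,
such that $A_{k-1}$ is completely joined to $A_k$ for $1 \le k \le T$, and no other edge meets $A_1 \cup \cdots \cup A_T$.
\end{prop}

We fix such data, and a quasi-period $M_0$ of $f$.

\subsection{Weighted intervals}\label{subsection:int}
The hypothesis on $c$ is used only in the next lemma.

\begin{lem}\label{lem:int}
There are rational weights $w(I) \ge 0$ on intervals, invariant under translation by $M_0$, with the following properties.
\begin{enumerate}
\item The intervals of positive weight have bounded length.
They include all points and $[-T,T]$, and they are closed under taking subintervals.
\item $\sum_{I \subset [-i,i]} w(I) = \gamma(i)$ for all large $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a rational $\epsilon > 0$ such that $\gamma'(i) := \gamma(i) - \epsilon(2i+1)$ is strictly increasing.
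We still have $\gamma'(i) + \gamma'(-1-i) = -c(i)$.
For $x \in \R$, let $\beta(x) := \min\{ k \in \Z \mid \gamma'(k) \ge x \}$.
If $\beta(-x) \le -1-\beta(x)$, then $k = \beta(x)$ satisfies $\gamma'(k) \ge x$ and $\gamma'(-1-k) \ge -x$,
and $c(k) \ge 0$ forces $x = \gamma'(k)$.
So, for almost all $x$, we have an interval
\[
I(x) := [-\beta(-x), \beta(x)].
\]
Its length is bounded, because $\beta$ differs from a linear function by a bounded amount.
Give an interval $I$ half the Lebesgue measure of $\{ x \mid I(x) = I \}$ as its weight, and add $\epsilon$ to each point.
These weights are rational and $M_0$-periodic.
They satisfy (2), since $I(x) \subset [-i,i]$ if and only if $|x| \le \gamma'(i)$.
Furthermore, $I(x) \supset [k,k+1]$ if and only if $\gamma'(k) < x < -\gamma'(-1-k)$.
So a step $[k,k+1]$ lies in an interval of positive weight exactly when $c(k) > 0$.
Call such a step \textit{allowed}.

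The sum in (2) is unchanged for large $i$ if we exchange, $M_0$-periodically and with any weight,
\[
[\alpha,\beta] \quad \longleftrightarrow \quad \sum_{\alpha \le k < \beta} [k,k+1] - \sum_{\alpha < k < \beta} [k,k]
\qquad (\beta - \alpha \ge 2).
\]
All points have positive weight.
Exchanging from left to right with small weights, we can therefore also give positive weight to all allowed steps.
Let $\ell \ge 2T + 1$ bound the lengths that occur.
Exchanging from right to left with still smaller weights, we make the support equal to the set of
intervals of length at most $\ell$ all of whose steps are allowed.
This set satisfies (1), as $c(k) > 0$ for $-T \le k < T$.
\end{proof}

\subsection{Four kinds of profiles}\label{subsection:kinds}
We use a large multiple $M$ of $M_0$, a multiple $N$ of $2M$, and $z := t^N$.
Eventually $M$ will be fixed and $N$ will tend to infinity. Put
\[
C_1 := \begin{cases} M + 2M\Z & (n \ge 3), \\ M\Z & (n = 2), \end{cases} \qquad
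C_j := M\Z \quad (2 \le j \le n).
\]
Let $Y \subset \Z^n$ be the set of integer points on the lines through $C_1 \times \cdots \times C_n$
parallel to the coordinate axes.
It is a graph whose edges are the unit segments of these lines, and it is invariant under $2M\Z^n$.
Exactly $\omega$ points of $Y$ are at distance $i$ from $0$ for $1 \le i \le M$.

\subsubsection{Grid profiles}
For $y \in Y$, let $p_y(u)$ be the distance in $Y$ from $Nu$ to $y$. Writing $x = y - Nu$, we have
\begin{equation}\label{eq:p}
p_y(u) = \begin{cases}
|x| + 2(M - |x_1|) & \text{if $n \ge 3$, $|x_1| < M$ and $x \notin \Z e_1$,} \\
|x| & \text{otherwise.}
\end{cases}
\end{equation}
The translates of $p_y$ are the $p_{y'}$ with $y' \in y + N\Z^n$.
Put $X_k := t^k + t^{N-k}$. If $0 \le y_j \le N$ for all $j$, and if $M \le y_1 \le N - M$ in the case $n \ge 3$, then
\begin{equation}\label{eq:prod}
G_{[p_y]} = \frac{X_{y_1} \cdots X_{y_n}}{(1-z)^n}.
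\end{equation}

\subsubsection{Interval profiles}
Let $\Lambda := (M + 2M\Z) \times (M\Z)^{n-2}$. For $v \in \Lambda$ and $I = [\alpha,\beta]$, put
\[
q_{v,I}(u) := \sum_{j < n} |v_j - Nu_j| + \max\{ Nu_n - \alpha,\ \beta - Nu_n \}.
\]
If $I$ is a point $\tau$, this is the grid profile $p_{(v,\tau)}$.

\subsubsection{Lane profiles}
Let $v \in C_1 \times \cdots \times C_{n-1}$ satisfy $0 \le v_j < N$ for all $j$ and $M \le v_1 < N - M$.
For $0 \le \tau < N$, put
\[
\lambda_{v,\tau} := p_{(v,\tau)} + \mathbf{1}_D, \qquad
D := \{ u \mid u_n = 0,\ u_j \le 0 \text{ for all } j < n \}.
\]

\subsubsection{Star profiles}
Let $o := Me_1$ if $n \ge 3$, and $o := 0$ if $n = 2$. Let $K$ be an even integer with $0 < K < N/4$.
For $y = o + ke_j$ with $j \in \{n-1, n\}$ and $|k| \le K/2$, put
\[
\sigma_y := p_y + (K - 2|k|)\, \mathbf{1}_{D'}, \qquad D' := \{ u \mid u_{n-1} = u_n = 0 \}.
\]
For $|k| = K/2$, this is a grid profile.

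\begin{lem}\label{lem:closed}
Consider a translation-invariant set of profiles of these four kinds that contains all grid and star profiles.
Suppose that with $q_{v,I}$ it contains $q_{v,I'}$ for all $I' \subset I$,
and that with $\lambda_{v,\tau}$ it contains $\lambda_{v,\tau'}$ for all $0 \le \tau' \le \tau$.
Then it is closed.
\end{lem}
\begin{proof}
Given $\varphi$ and $u$ with $\varphi(u) > 0$, we exhibit the required $\psi$.
For $\varphi = p_y$, take $p_{y'}$, where $y'$ is the next point on a shortest path from $y$ to $Nu$.

For $\varphi = q_{v,[\alpha,\beta]}$ with $\alpha < \beta$, compare $Nu_n - \alpha$ with $\beta - Nu_n$.
Replace the interval by $[\alpha+1,\beta]$ if the first is larger, by $[\alpha,\beta-1]$ if the second is larger,
and by $[\alpha+1,\beta-1]$ if they are equal.

Let $\varphi = \lambda_{v,\tau}$ and $y = (v,\tau)$. If $u \in D$, take $p_y$.
If $u \notin D$, $u_n \le 0$ and $\tau > 0$, take $\lambda_{v,\tau-1}$.
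In the remaining cases, put
\[
y' := \begin{cases}
y + e_n & \text{if $u_n \ge 1$,} \\
y - e_n & \text{if $\tau = 0$ and $u_n < 0$,} \\
y + e_j & \text{if $\tau = 0$, $u_n = 0$ and $u_j \ge 1$.}
\end{cases}
\]
Then $y' \in Y$. The function $p_{y'} - p_y$ takes values in $\{\pm 1\}$, is $+1$ on $D$, and is $-1$ at $u$.
So $\psi = p_{y'}$ works.

Finally, let $\varphi = \sigma_y$ with $y = o + ke_j$ and $|k| < K/2$.
Adjacent points of the star have close profiles:
on $D'$, moving away from $o$ increases $p_y$ by $1$ and decreases $K - 2|k|$ by $2$.
If $u \in D'$, move away from $o$.
If $u \notin D'$, one of the neighbors of $y$ in the star is nearer to $Nu$, and we move there.
\end{proof}

\subsection{Exchanges}\label{subsection:moves}
For a configuration $\xi$, we define
\[
Q(\xi) := \frac{(1-z)^{n-1}}{1-t}\, G_{\xi}(t).
\]
If $Q(\xi)$ is a polynomial, then the total multiplicity of $\xi$ at levels at most $i$ is $O(i^{n-2})$.
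We now list configurations of this kind. Put
\[
h := \tfrac{N}{2}(e_1 + e_n), \qquad h' := \tfrac{N}{2}(e_{n-1} + e_n).
\]

We say that $\varphi$ has \textit{shape} $(\alpha,\beta) \in \Z^n \times \Z^n$ if
$\varphi(u) = \sum_j \psi_j(u_j)$ for all but finitely many $u$,
where $\psi_j(k) = Nk - \alpha_j$ for $k \gg 0$ and $\psi_j(k) = \beta_j - Nk$ for $k \ll 0$.
By \eqref{eq:p}, $p_y$ has shape $(y,y)$, and $p_y + k$ has shape $(y - ke_n, y + ke_n)$.
The profile $q_{v,[\alpha,\beta]}$ has shape $((v,\alpha),(v,\beta))$.

\begin{lem}\label{lem:shift}
\begin{enumerate}
\item If $\varphi$ has a shape, then $(1-z)^n G_{[\varphi]}$ is a polynomial.
If $\varphi$ and $\varphi'$ have shapes $(\alpha,\beta)$ and $(\alpha+h,\beta+h)$,
then $Q([\varphi] - [\varphi'])$ is a polynomial.
\item Fix $M$, and fix a point $y$ or a pair $(v,I)$. Let $\varphi$ be $p_y$ or $q_{v,I}$.
For $N \in 4M\Z$, let $\varphi^h$ be the profile obtained by translating $y$ or $\{v\} \times I$ by $h$.
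As $N \to \infty$, the polynomial $Q([\varphi] - [\varphi^h])$ has coefficients $O(1)$ and degree at most $(n-1)N + O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Changing one value of a function changes its series by a multiple of $1-t$.
Therefore $(1-z)^n G_{[\varphi]}$ is a polynomial, and in $\Z[t^{\pm 1}]$ we have
\[
(1-z)^n G_{[\varphi]} \equiv \prod_j \bigl( z t^{-\alpha_j} + t^{\beta_j} \bigr) \pmod{(1-t)(1-z)}.
\]
Passing to $\varphi'$ changes only the factors with $j = 1, n$. Their product changes by
\begin{multline*}
(zt^{-\alpha_1} + t^{\beta_1})(zt^{-\alpha_n} + t^{\beta_n})
- z (t^{-\alpha_1} + t^{\beta_1})(t^{-\alpha_n} + t^{\beta_n}) \\
= (1-z)\bigl( t^{\beta_1+\beta_n} - z t^{-\alpha_1-\alpha_n} \bigr),
\end{multline*}
which is divisible by $(1-t)(1-z)$.

(2) For both profiles and large $N$, each $(1-z)\sum_k t^{\psi_j(k)}$ is a sum of at most four signed monomials
of degree at most $N + O(1)$.
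The only possible exception to the formula $\sum_j \psi_j(u_j)$ is the value $\varphi(0) = O(1)$.
So $(1-z)^n G_{[\varphi]-[\varphi^h]}$ is a sum of $O(1)$ signed monomials of degree at most $nN + O(1)$.
Its quotient by $1-z$ is a sum of $O(1)$ signed monomials of degree at most $(n-1)N + O(1)$.
Dividing by $1-t$ replaces the coefficients by their partial sums.
\end{proof}

From now on in this subsection, assume $4M \mid N$. Put
\[
X_* := \begin{cases} (t^M + t^{N-M})(1+z)^{n-3} & (n \ge 3), \\ 1 & (n = 2). \end{cases}
\]

\begin{lem}\label{lem:moves}
\begin{enumerate}
\item $Q([\lambda_{v,\tau}] - [p_{(v,\tau)}]) = -t^{|v|+\tau}$.
\item $Q([p_{ie_1}] - [p_{ie_1+h}]) = (1+z)^{n-2} \langle i, N-i \rangle$ for $M \le i \le N/4$.
\item $Q([\sigma_o] - [p_{o+h'}]) = X_* \langle K, N+K \rangle$.
\item Let $y = o \pm ke_j$ and $y^* = o \pm (K-k)e_j$ with the same sign, where $j \in \{n-1,n\}$ and $0 < k < K/2$. Then
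\[
Q([\sigma_y] - [p_{y+h'}] - [p_{y^*}] + [p_{y^*+h'}])
= X_* \bigl( \langle N-K+k, N-k \rangle + \langle N+k, N+K-k \rangle \bigr).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) follows from $\sum_{u \in D} t^{p_{(v,\tau)}(u)} = t^{|v|+\tau}/(1-z)^{n-1}$.
For $0 \le k \le N/2$, we have
\[
X_k X_0 - X_{N/2+k} X_{N/2} = (1-z)(1-t) \langle k, N-k \rangle.
\]
With \eqref{eq:prod}, this gives (2).
Together with the symmetry $y_j \mapsto -y_j$, it also gives
$Q([p_y] - [p_{y+h'}]) = X_* \langle k, N-k \rangle$ for $y = o \pm ke_j$ and $j \in \{n-1,n\}$.
Moreover, $\sum_{u \in D'} t^{p_y(u)} = t^k X_*/(1-z)^{n-2}$. Hence, for $k \le K/2$,
\[
Q([\sigma_y] - [p_y]) = -(1-z) X_* \langle k, K-k \rangle.
\]
Assertions (3) and (4) follow by adding these formulas.
\end{proof}

To repeat these exchanges many times, we need many copies of certain grid profiles.
The next lemma collects them on a line without changing the series.

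\begin{lem}\label{lem:gather}
Let $N \ge 8nM$ and $\nu \ge 0$.
Consider a line of $Y$ whose $n-1$ constant coordinates form a vector $v$ with entries in $[0, N - N/(4n)]$.
Let $y(\tau)$ be its point with remaining coordinate $\tau \in [0,N]$, and put $\bar\tau := \min\{\tau, N-\tau\}$.
There is a configuration $\eta^+ - \eta^-$ of grid profiles, with $\eta^{\pm}$ nonnegative, such that:
\begin{enumerate}
\item $G_{\eta^+} = G_{\eta^-}$, and neither involves a profile of level at most $\nu$;
\item all multiplicities in $\eta^-$ are at most $2^{n-1}$;
\item if $\bar\tau > \nu$, then $p_{y(\tau)}$ has multiplicity at least $\lfloor \bar\tau/(16nM) \rfloor^{n-1}$ in $\eta^+$.
\end{enumerate}
\end{lem}
\begin{proof}
In this proof, we write the coordinate along the line last.
Take all $\tau$ with $\bar\tau > \nu$, and all $r \in (2M\Z_{>0})^{n-1}$ with entries at most $\bar\tau/(8n)$.
For each such pair and each $\varepsilon \in \{\pm 1\}^{n-1}$, put the grid profile of
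\[
\bigl( (v_j + r_j + \varepsilon_j r_j)_j,\ \tau \bigr) \quad \text{into $\eta^+$, and that of} \quad
\bigl( v + r,\ \tau + \textstyle\sum_j \varepsilon_j r_j \bigr) \quad \text{into $\eta^-$.}
\]
These points lie in $Y$, and \eqref{eq:prod} applies to them.
Since $X_{k-m} + X_{k+m} = (t^m + t^{-m}) X_k$, for fixed $\tau$ and $r$ both sums over $\varepsilon$ have the series
\[
(1-z)^{-n} X_{\tau} \prod_j (t^{r_j} + t^{-r_j}) X_{v_j + r_j}.
\]
All the points are at $\ell^1$-distance at least $\bar\tau$ from $N\Z^n$, which proves (1).
A point used in $\eta^-$ determines $r$, and then $\varepsilon$ determines $\tau$. This proves (2).
The choice $\varepsilon = (-1,\ldots,-1)$ gives one copy of $p_{y(\tau)}$ for each $r$, which proves (3).
\end{proof}

\subsection{The two leading coefficients}\label{subsection:lead}
Let $\kappa := 2^{n-1}/(n-1)!$ be the volume of the unit $\ell^1$-ball of $\R^{n-1}$. Put
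\[
A := \frac{2M^{n-1}}{\kappa}, \qquad \mu := (2n+1)2^{n-1} + 3, \qquad
\zeta := \begin{cases} n+1 & (n \ge 3), \\ 4 & (n = 2). \end{cases}
\]
The set $\Lambda$ has density $1/(2M^{n-1})$.
The lines of $Y$ form $n$ parallel families, and the sum of their densities is $\zeta$ times that of $\Lambda$.
Let $\Theta$ be the configuration that gives $p_y + k$ the multiplicity $m_k$, for all $y \in 2M\Z^n$ and $1 \le k \le T$.
It accounts for the pendants. We keep it as a separate summand and never modify it.

The \textit{skeleton} consists of $\Theta$ and one copy of each $p_y$ and of each $q_{v,I}$ with $w(I) > 0$ and $I$ not a point.
If $M > T$, it has exactly $\omega + m_i$ members of level $i$ for $1 \le i \le M$.
For $i > M$, only $O((i/M)^{n-1})$ lines of $Y$ come within distance $i$ of $0$,
and each accounts for $O(1)$ members of level $i$, with constants independent of $M$.
On the other hand, $s_i/i^{n-1}$ is bounded below by a positive constant.
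We can therefore fix a multiple $M > T$ of $M_0$ such that:
\begin{itemize}
\item[(M1)] the skeleton has at most $s_i$ members of level $i$ for every $i$, and at most $s_i - 1$ for $i > M$;
\item[(M2)] whenever $w(I) > 0$, the number $Aw(I)$ is an integer larger than $\zeta\mu + \sum_k m_k$.
\end{itemize}

\begin{defi}
Let $\xi_0$ be the sum of the following configurations.
\begin{itemize}
\item[(a)] For every line of $Y$, take $\mu$ copies of $p_y$ for each point $y$ of the line.
\item[(b)] For every $v \in \Lambda$ and every $I$, take $Aw(I)$ copies of $q_{v,I}$, less $\zeta\mu$ copies if $I$ is a point.
\item[(c)] Take $\Theta$, less $m_k$ copies of $q_{v,I}$ for all $1 \le k \le T$, $v \in Me_1 + 2M\Z^{n-1}$
and $I \in [M-k, M+k] + 2M\Z$.
\end{itemize}
\end{defi}

By Lemma \ref{lem:int}(1) and (M2), every grid profile has multiplicity at least $\mu$ in $\xi_0 - \Theta$,
and every $q_{v,I}$ with $w(I) > 0$ has positive multiplicity.
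The levels of all these profiles do not depend on $N$, and so neither does $G_{\xi_0}$.

\begin{lem}\label{lem:lead}
Let $b^0_i$ be the total multiplicity of $\xi_0$ at levels at most $i$.
For large $i$, the difference $b^0_i - b_i$ is a quasi-polynomial of degree at most $n-2$ with quasi-period $2M$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:shift}(1) with $N = 2M$.
It shows that $b^0_i$ is eventually a quasi-polynomial with quasi-period $2M$,
and that (c) contributes $O(i^{n-2})$ to it.

Let $v$ range over a translate of a lattice of density $\delta$ in $\R^{n-1}$. Then
\[
\sum_{|v| \le i} 1 = \kappa\delta\, i^{n-1} + O(i^{n-2}), \qquad
\sum_{|v| \le i} (i - |v|) = \frac{\kappa\delta}{n}\, i^n + O(i^{n-2}).
\]
The second formula is the midpoint rule:
the function $\max\{0, i - |v|\}$ is $1$-Lipschitz, and it is affine on all but $O(i^{n-2})$ cells.

The profile $q_{v,I}$ has level at most $i$ exactly when $|v| \le i$ and $I \subset [-(i-|v|), i-|v|]$.
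For $v \in \Lambda$, we have $M_0 \mid |v|$, so $\gamma(i - |v|) = nV(i - |v|) + a(i)$.
Also, $\kappa\delta = 1/A$ for $\Lambda$.
Lemma \ref{lem:int}(2) applies to all but $O(i^{n-2})$ of the $v$ with $|v| \le i$. Hence (b) contributes
\[
Vi^n + a(i) i^{n-1} - \frac{\zeta\mu}{A} \left( \frac{2}{n} i^n + i^{n-1} \right) + O(i^{n-2}).
\]
In (a), replacing the level of $p_y$ by $|y|$ changes the count by $O(i^{n-2})$, by \eqref{eq:p}.
After this replacement, a line with constant coordinates $v$, $|v| \le i$, has $2(i - |v|) + 1$ points of level at most $i$.
So (a) contributes $\frac{\zeta\mu}{A}(\frac{2}{n} i^n + i^{n-1}) + O(i^{n-2})$.
\end{proof}

\subsection{Removing the error}\label{subsection:error}
We now let $N$ tend to infinity through multiples of $4(n-1)M$.
Implied constants may depend on everything fixed so far, but not on $N$. Put
\[
K := 2\lfloor N^{1 - 1/(4n)} \rfloor, \qquad W := \lfloor N^{n - 3/2} \rfloor, \qquad
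J := [K + |o|,\ (n-1)N + K - |o| - 1].
\]
Then
\begin{equation}\label{eq:scales}
N^{n-2} = o(W), \qquad W = o(K^{n-1}), \qquad K = o(N).
\end{equation}
We modify $\xi_0$ in five steps. At each stage, the \textit{error} of the current configuration $\xi$ is
\[
E = \sum_i E_i t^i := Q(\xi) - (1-z)^{n-1} \sum_{i \ge 0} b_i t^i.
\]
Our aim is $E = 0$.
For $i < N$, the integer $E_i$ is the total multiplicity at levels at most $i$, minus $b_i$.
By Lemma \ref{lem:lead}, the initial error is a polynomial of degree at most $(n-1)N + O(1)$,
and $E_i = O((1+i)^{n-2})$.

\begin{proof}[Proof of Proposition \ref{prop:main}]
\textit{Step 1: inserting the lanes.}
For $0 \le j \le 2n-3$, put
\[
v^{j} := Me_1 + \frac{jN}{2n-2}(1, \ldots, 1) \in \Z^{n-1}, \qquad \text{so that} \quad |v^j| = M + \frac{jN}{2}.
\]
Add $[\lambda_{v^j,\tau}] - [p_{(v^j,\tau)}]$ for all $j$ and all $\tau \in [0, 3N/4]$ with $|v^j| + \tau \le \max J$.
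By Lemma \ref{lem:moves}(1), we now have $\deg E \le \max J$ and
\begin{equation}\label{eq:E}
|E_i| \le C (1+i)^{n-2} \qquad (i \ge 0)
\end{equation}
with a constant $C$. Fix $\nu \ge M$, independent of $N$, such that
\begin{equation}\label{eq:nu}
\lfloor i/(16nM) \rfloor^{n-1} \ge 2C(1+i)^{n-2} \qquad (i > \nu).
\end{equation}

\smallskip
\textit{Step 2: collecting copies.}
Add the configurations of Lemma \ref{lem:gather} for the following $2n+1$ lines:
\[
\Z e_1, \qquad h + \Z e_1, \qquad o + h' + \Z e_n, \qquad \{v^j\} \times \Z \quad (0 \le j \le 2n-3).
\]
This does not change $E$.
We call the copies provided by Lemma \ref{lem:gather}(3) the \textit{reserve} of the line.
Not counting the reserves, every grid profile still has multiplicity at least $\mu - 1 - (2n+1)2^{n-1} = 2$.

\smallskip
\textit{Step 3: matching the initial terms.}
For each grid or interval profile $\varphi$ of level at most $\nu$ in the configuration,
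reduce its multiplicity to one by adding a multiple of $[\varphi^h] - [\varphi]$.
Step 2 did not touch these profiles, so this takes $O(1)$ exchanges.
They do not change the total multiplicity at any level $i$ with $\nu < i < N/2$.
Level $0$ now consists of a single copy of $p_0$.

For $1 \le i < \min J$, let $\delta_i$ be $s_i$ minus the current total multiplicity at level $i$.
At levels $i \le \nu$, what remains is the skeleton, together with at most one lane profile when $i > M$.
So (M1) gives $0 \le \delta_i = O(1)$ for $i \le \nu$.
For $i > \nu$, we have $\delta_i = E_{i-1} - E_i$, where $E$ is the error after Step 1.
Hence $|\delta_i| \le 2C(1+i)^{n-2}$, and all partial sums of the $\delta_i$ are $O(N^{n-2})$. Add
\[
\sum_{1 \le i < \min J} \delta_i \bigl( [p_{ie_1}] - [p_{ie_1+h}] \bigr).
\]
If $\delta_i < 0$, the reserve of $\Z e_1$ covers the removal, by \eqref{eq:nu}.
If $\delta_i > 0$, the reserve of $h + \Z e_1$ covers it, since it has order $N^{n-1}$ at the point $ie_1 + h$.

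The total multiplicity at level $i$ is now $s_i$ for every $i < \min J$. Thus $E_i = 0$ for $i < \min J$.
By Lemma \ref{lem:shift}(2), the exchanges at levels at most $\nu$ have changed each $E_i$ by $O(1)$.
By Lemma \ref{lem:moves}(2), the others have added
\[
(1+z)^{n-2} \sum_{\nu < i < \min J} \delta_i \langle i, N-i \rangle.
\]
Each coefficient of the last sum is a sum of consecutive $\delta_i$, hence $O(N^{n-2})$.
All these changes have degree at most $(n-1)N + O(1) \le \max J$. Therefore,
\[
\text{$E$ is supported in $J$, and its coefficients are $O(N^{n-2})$.}
\]

\smallskip
\textit{Step 4: making the error nonnegative.}
Add $W([\sigma_o] - [p_{o+h'}])$, using the reserve of $o + h' + \Z e_n$.
Also add, once each, all the configurations of Lemma \ref{lem:moves}(4).
These remove at most one copy of any grid profile.
The orbits concerned contain no profile of level at most $\nu$, so the multiplicities stay positive by Step 2.

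The polynomial $X_* \langle K, N+K \rangle$ has support exactly $J$, and its coefficients there lie between $1$ and $2^{n-2}$.
The polynomials in Lemma \ref{lem:moves}(4) have nonnegative coefficients and are supported in $J \cap [N-K, \infty)$.
The coefficients of their sum are $O(K)$.
Since $N^{n-2} = o(W)$, the new error is supported in $J$ and satisfies
\[
0 \le E_i = \begin{cases} O(W) & (i < N-K), \\ O(W+K) & (i \ge N-K). \end{cases}
\]

\smallskip
\textit{Step 5: cancelling the error.}
Write each $i \in J$ as $i = |v^j| + \tau$ in the following way.
If $i \ge M + N/4$, choose $j$ so that $N/4 \le \tau \le 3N/4$.
This is possible because $\max J \le M + (n-1)N + N/4$.
Otherwise take $j = 0$, so that $K - M \le \tau < N/4$. Add
\[
E_i \bigl( [\lambda_{v^j,\tau}] - [p_{(v^j,\tau)}] \bigr).
\]
The reserve at $(v^j,\tau)$ has order at least $N^{n-1}$ in the first case, and at least $K^{n-1}$ in the second.
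By \eqref{eq:scales}, it exceeds $E_i$ in both cases.
By Lemma \ref{lem:moves}(1), the error of the resulting configuration $\xi$ is zero. Thus $G_{\xi} = \sum_i s_i t^i$.

\smallskip
\textit{Conclusion.}
The configuration $\xi - \Theta$ has nonnegative multiplicities.
Its support consists of all grid profiles, the $q_{v,I}$ with $w(I) > 0$,
and the translates of the star profiles and of the lane profiles of Step 1.
It is closed by Lemma \ref{lem:closed}, and level $0$ consists of one copy of $p_0$.
Let $(\Gamma, r)$ be the graph given by Lemma \ref{lem:profile}.
For each $y \in 2M\Z^n$, choose a vertex with profile $p_y$, compatibly with translations,
and attach to it a pendant of type $(m_1, \ldots, m_T)$.
This changes no existing distance and adds $G_{\Theta}$ to the growth series.
The pendant for $y = 0$ is attached at $r$.
\end{proof}

\subsection{Main theorems}\label{subsection:main}

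\begin{proof}[Proof of Theorem \ref{thm:undir}]
Necessity is Theorem \ref{thm:ineq}.
Conversely, assume $(\clubsuit)$. In both cases of the theorem, $s_i \ge \omega$ for $i > T$.
Put $m_k := s_{T-k}$ for $1 \le k \le T$ and $m_k := 0$ for $k > T$, and define
\[
\hat s_0 := 1, \qquad \hat s_i := s_{T+i} + m_i \quad (i \ge 1).
\]
The partial sums of $\hat s$ equal $b_{T+i}$ for $i \ge T$, so its function $\gamma$ is $i \mapsto \gamma(T+i)$.
By $(\clubsuit)$, Proposition \ref{prop:main} applies to $\hat s$.
In the resulting graph, $A_T$ consists of a single vertex $x_0$.
For $i \le T$, the vertices at distance $i$ from $x_0$ form the set $A_{T-i}$, which has $s_i$ elements.
For $i > T$, they are the vertices outside the pendant at distance $i-T$ from $r$.
Their number is $\hat s_{i-T} - m_{i-T} = s_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qp}]
Necessity follows from Lemma \ref{lem:adm} and Theorem \ref{thm:ineq}.
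Conversely, if $\gamma$ is strictly increasing, then $f(i) - f(i-1) \ge 4$ and $f(i) \ge 4i+1$ for large $i$.
So there is an $n$-admissible sequence with $s_i \ge 4$ for $i \ge 1$ whose partial sums eventually agree with $f$.
Apply Theorem \ref{thm:undir} with $T = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dir}]
Necessity is Lemma \ref{lem:adm}. Let $s$ be $n$-admissible.
We realize a delayed version of $s$ by an undirected graph, and then remove the delay with one-way edges.

Fix $m$ such that $s_i \ge 9$ for $i > m$.
For a large integer $T$, put $H := 2T - m - 1$ and $S := 2T - 2m - 2$, and define the $1$-Lipschitz function
\[
\theta(i) := \begin{cases} i & (0 \le i \le T), \\ 2T - i & (T \le i \le H), \\ i - S & (i \ge H). \end{cases}
\]
Let $\tilde s_i := s_i$ for $i \le m$, let $\tilde s_i := 1$ for $m < i \le T$, and let $\tilde s_i := 4$ for $T < i < H$.
The remaining terms are determined by requiring
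\begin{equation}\label{eq:theta}
\sum_{\theta(i) = k} \tilde s_i = s_k \qquad (k \ge 0).
\end{equation}
They are at least $9 - 1 - 4 = 4$.
The partial sums of $\tilde s$ equal $b_{i-S}$ for large $i$. So the left-hand side of $(\clubsuit)$ for $\tilde s$ is
\[
\gamma(T-S+i) + \gamma(T-S-1-i) \le nV(4m + 3 - 2T) + 2 \max a,
\]
which is negative for large $T$.
By Theorem \ref{thm:undir}, $\tilde s$ is the growth sequence of an undirected periodic graph $(\Gamma, x_0)$.
Let $d$ be its distance function.

Pass to a sublattice $L$ for which the translates of the ball of radius $H$ about $x_0$ are disjoint.
For each $k \le T$, choose a vertex $x_k$ at distance $k$ from $x_0$.
For $T < i \le H$, add a one-way edge from $x_{2T-i-1}$ to each vertex at distance $i$ from $x_0$,
together with all its translates.
We claim that the new distance from $x_0$ to $y$ is $\theta(d(x_0,y))$.
By \eqref{eq:theta}, this will finish the proof.

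Every vertex other than $x_0$ has an incoming edge along which $\theta(d(x_0,\cdot))$ increases by exactly one.
It remains to see that this function increases by at most one along every edge.
This is clear for the old edges and for the untranslated new edges.
Consider a new edge from $x_k + u$ to $y + u$, where $u \ne 0$, $d(x_0,y) = i$ and $k = 2T-i-1$.
Both ends are at distance more than $H$ from $x_0$, and there $\theta$ is a translation.
Every walk in $\Gamma$ from $x_0$ to $x_k + u$ passes through $x_T + u$, and $d(x_T, y) = i - T$. Hence
\[
d(x_0, y+u) \le d(x_0, x_T+u) + i - T < d(x_0, x_T+u) + T - k \le d(x_0, x_k+u).
\]
This proves the claim.
\end{proof}

\begin{rmk}
The $W$ copies of $\sigma_o$ form a clique, and $W \to \infty$ as $N \to \infty$.
So each sequence realized in Theorems \ref{thm:dir} and \ref{thm:undir} is the growth sequence of
infinitely many pairwise non-isomorphic periodic graphs.
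In particular, for $n \ge 3$, no undirected periodic graph is determined by its growth sequence.
\end{rmk}

\section{Examples}\label{section:ex}

\subsection{Polynomial sequences}
Suppose that $s_i = Ai^{n-1} + Bi^{n-2} + \cdots$ is a polynomial for large $i$, with $A > 0$.
Then $nV = A$ and $a = A/2 + B/(n-1)$, so $c = -2B/(n-1)$.
Thus $(\heartsuit)$ says that $B \le 0$. The other coefficients are unrestricted, apart from integrality.

\begin{ex}
The sequence $s_i = i^2 + 1$ is the growth sequence of an undirected $3$-dimensional periodic graph.
So is every sequence obtained from it by replacing finitely many terms of positive index by arbitrary integers $\ge 2$.
On the other hand, $s_i = (i+1)^2$ is the growth sequence of a directed $3$-dimensional periodic graph,
but no undirected one has a growth sequence that eventually agrees with it.
In dimension two, the same is true of $s_i = 4i+1$.
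\end{ex}

\subsection{Crystals}
Suppose that $\sum_i s_i t^i = R(t)/\prod_{j=1}^n (1 - t^{d_j})$ with a polynomial $R$.
Comparing the two leading terms at $t = 1$ shows that the mean value of $c$ is
\[
nV \left( \frac{2R'(1)}{R(1)} - \sum_{j=1}^n d_j \right).
\]
For an undirected periodic graph, Theorem \ref{thm:ineq} therefore gives $2R'(1) \ge R(1) \sum_j d_j$,
with equality exactly when $c$ vanishes identically.

\begin{ex}\label{ex:carbon}
The growth series of the carbon allotropes K6 and \textsf{CFS} are computed in \cite[Subsections 5.3 and 5.4]{IN2}.
For K6, the exponents $d_j$ are $3, 3, 4$, and $R(1) = 144$, $R'(1) = 720$.
For \textsf{CFS}, they are $3, 4, 4$, and $R(1) = 268$, $R'(1) = 1474$.
In both cases, equality holds in $(\heartsuit)$ for every $i$.
\end{ex}

\begin{ex}
For the Wakatsuki graph with its start point of degree two, the growth sequence begins with $1, 2, 4$,
and continues with $3i$ for even $i$ and $6i-6$ for odd $i$ \cite[Example 2.18]{IN1}.
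Here $V = 9/4$, and $a(i)$ is $-3/2$ for even $i$ and $0$ for odd $i$.
So $c(i) = 6$ for all $i$, and the inequality $(\heartsuit)$ is strict.
\end{ex}

\end{document}
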